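\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Exact Wasserstein asymptotics of increasingly concentrating probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

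\begin{document}
\maketitle

\begin{abstract}
Let $\mu_n$ have a density proportional to $\exp(-n\ell)$, where $\ell\ge0$ vanishes non-degenerately on finitely many disjoint compact manifolds. For every real $p\ge1$ we determine the asymptotics, including the constant, of the $p$-Wasserstein distance between $\mu_n$ and its limit. For smooth data the rate is $\min\{1/2,\gamma/(2p)\}$ with some $\gamma\in\mathbb N\cup\{\infty\}$, and it is $1/2$ whenever the set of minimal points is connected. For real analytic $\ell$ we also remove the manifold and non-degeneracy conditions. The distance then lies between multiples of $n^{-1/2}$ and $(\log n)^{-1/p}$, both bounds are attained, and the decay is either polynomial or logarithmic.
\end{abstract}

\section{Introduction}

Given $\ell\colon\R^d\to[0,\infty)$ and a reference measure $\mu_0(\d x)=\pi_0(x)\,\d x$, we study the probability measures
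\begin{equation}\label{eq:mun}
\mu_n(\d x)=Z_n^{-1}e^{-n\ell(x)}\mu_0(\d x),\qquad Z_n:=\int_{\R^d}e^{-n\ell}\,\d\mu_0,\qquad n\in\mathbb N.
\end{equation}
They arise as small-noise posteriors and as low-temperature equilibria of Langevin dynamics. Suppose that $R:=\{\ell=0\}$ is a disjoint union of compact connected manifolds $M_1,\dots,M_m$ and that $\ell$ grows quadratically in the normal directions. Hwang \cite{Hwang} identified the weak limit $\mu$ of $\mu_n$. Hasenpflug, Rudolf and Sprungk \cite{HRS} proved for $p\in\mathbb N$ that the $p$-Wasserstein distance satisfies
\begin{equation}\label{eq:HRS}
W_p(\mu_n,\mu)\le Kn^{-1/(2p)}.
\end{equation}
They obtained the bound $Kn^{-1/2}$ if all $M_i$ have the same dimension and a `convergence from below' condition (CB) holds. This leaves three questions.
\begin{itemize}
\item What is the true size of $W_p(\mu_n,\mu)$? The experiments in \cite{HRS} indicate rates that depend on $p$ but differ from the one in \eqref{eq:HRS}.
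\item When exactly is the rate equal to $1/2$? Condition (CB) is a pointwise inequality required for every $n$, and it is only shown to be sufficient.
\item What happens if the manifolds intersect, if $R$ is singular, or if the Hessian degenerates? This is the usual situation in singular statistical models \cite{Watanabe}.
\end{itemize}

We answer the first two questions completely, under assumptions weaker than those of \cite{HRS}. Three continuous derivatives of $\ell$ suffice for all $p$, and this cannot be relaxed to a Lipschitz continuous Hessian. Theorem~\ref{thm:p} states that for every real $p>1$
\begin{equation}\label{eq:intro}
W_p(\mu_n,\mu)^p=(1+o(1))\big(A_p\,n^{-p/2}+\T_p(\Delta_n)\big).
\end{equation}
Here $A_p$ is an explicit Gaussian moment, $\Delta_n\in\R^m$ lists the excess mass of $\mu_n$ near each $M_i$, and $\T_p(\Delta_n)\asymp\|\Delta_n\|_1$ is the least cost of moving this excess between the manifolds. The formula can fail for $p=1$, and Theorem~\ref{thm:1} gives the limit of $\sqrt n\,W_1(\mu_n,\mu)$ as the value of a concave variational problem.

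It follows that the rate is $1/2$ for all $p$ if $R$ is connected. For $p>1$, the bound \eqref{eq:HRS} has the right order if and only if some $M_i$ has dimension exactly one less than the maximal one. In all other cases covered by \cite{HRS} the rate is at least $\min\{1/2,1/p\}$.

Concerning the third question, Theorem~\ref{thm:an} treats every real analytic $\ell$ with a compact zero set, subject only to tail and integrability conditions. It gives the optimal bounds
\[
K^{-1}n^{-1/2}\le W_p(\mu_n,\mu)\le K(\log n)^{-1/p},
\]
together with a dichotomy between polynomial and logarithmic decay. One might expect that the distance is then always of order $n^{-a}(\log n)^b$. Example~\ref{ex:loglog} disproves this. We do not determine the exact order for every singular $\ell$; see Remark~\ref{rem:open}.

The coupling behind \eqref{eq:intro} consists of three movements. As in \cite{HRS}, the mass near $R$ is first projected onto $R$. Next, the excess mass jumps between the manifolds along cheapest routes. Finally, the mass is rearranged inside each manifold. The point is that on a connected manifold a relative density error $\delta$ can be removed by moving much mass a short way. This contributes $O(\delta^p)$ to $W_p^p$, whereas a jump contributes order $\delta$.

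Section~\ref{sec:prelim} collects the facts on Wasserstein distances and manifolds that we use. Section~\ref{sec:main} contains the assumptions and results, followed by examples, a discussion of the literature and the proofs of the theorems. The auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

The letters $K,c$ denote positive constants that do not depend on $n$ and may change from line to line. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio stays between two positive constants for large $n$. We abbreviate $\nu(f):=\int f\,\d\nu$ and $\|X\|_{L^p}:=(\E\|X\|^p)^{1/p}$, where $\|\cdot\|$ is the Euclidean norm.

\subsection{Wasserstein distance}

For $p\in[1,\infty)$, the distance $W_p(\nu,\nu')$ is the minimum of $\|X-Y\|_{L^p}$ over all pairs $(X,Y)$ with marginal laws $\nu$ and $\nu'$. We use the following facts from \cite[Theorems 4.8, 5.10 and 6.15]{Villani}. The function $W_p^p$ is jointly convex under mixtures, and
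\begin{equation}\label{eq:tv}
W_p(\nu,\nu')^p\le2^{p-1}\int\|x\|^p\,|\nu-\nu'|(\d x).
\end{equation}
The distance $W_1(\nu,\nu')$ is the maximum of $\nu(f)-\nu'(f)$ over $1$-Lipschitz functions $f$. If $\nu$ and $\nu'$ are carried by compact sets $\B$ and $\Sigma$, then $W_p(\nu,\nu')^p=\nu(f)-\nu'(g)$ for some pair with
\begin{equation}\label{eq:dual}
f(x)=\min_{y\in\Sigma}\big(g(y)+\|x-y\|^p\big),\qquad g(y)=\max_{x\in\B}\big(f(x)-\|x-y\|^p\big).
\end{equation}

\subsection{Manifold framework}

Let $M\subset\R^d$ be a compact connected $C^2$ submanifold without boundary, of dimension $k<d$. Its volume measure is denoted by $\mathcal M$. For $k=0$, the manifold is a point and $\mathcal M$ is the Dirac measure. We write $P_u$ for the orthogonal projection onto the tangent space $T_uM$ and $\nabla_M$ for the tangential gradient.

For small $\varepsilon>0$, each point of the tube $N=\{\dist(\cdot,M)<\varepsilon\}$ has a unique representation $u+t$ with $u\in M$, $t\in T_uM^\perp$ and $\|t\|<\varepsilon$, and its distance to $M$ is $\|t\|$. Moreover,
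\begin{equation}\label{eq:tube}
\int_Nf(x)\,\d x=\int_M\int_{\{t\in T_uM^\perp:\,\|t\|<\varepsilon\}}f(u+t)\,h(u,t)\,\d t\,\mathcal M(\d u).
\end{equation}
Here $h(u,t)=\det(\mathrm{Id}-\mathcal A_u(t))>0$, and the shape operator $\mathcal A_u(t)$ is linear in $t$ and continuous in $u$; see \cite{Weyl,Federer}. No orientation and no global normal frame is needed.

The following estimate is of a known type \cite{Peyre}. We prove it in Appendix~\ref{app:conn}.

\begin{lemma}\label{lem:conn}
Let $\sigma$ be a probability measure on $M$ with a continuous positive density with respect to $\mathcal M$, and let $p\ge1$. There is a constant $K$ such that $W_p((1+f)\sigma,\sigma)\le K\|f\|_\infty$ for all measurable $f$ with $\sigma(f)=0$ and $\|f\|_\infty\le1/2$.
\end{lemma}

\section{Wasserstein asymptotics}\label{sec:main}

\subsection{Main results and assumptions}

\begin{ass}\label{ass}
Let $p\in[1,\infty)$. The measurable functions $\ell,\pi_0\ge0$ satisfy the following.
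\begin{itemize}
\item[(M)] The set $R=\{\ell=0\}$ is the disjoint union of $m\ge1$ compact connected $C^2$ submanifolds $M_i$ without boundary, of dimensions $k_i\in\{0,\dots,d-1\}$.
\item[(I)] $\int(1+\|x\|^p)e^{-\ell(x)}\mu_0(\d x)<\infty$.
\item[(T)] $\inf\{\ell(x):\dist(x,R)\ge\delta\}>0$ for every $\delta>0$.
\item[(S)] For some integer $s\ge1$ we have $\ell\in C^{s+2}$, $\pi_0\in C^s$ and $\pi_0>0$ near $R$.
\item[(P)] For $u\in M_i$, the restriction $H(u)$ of $\nabla^2\ell(u)$ to $T_uM_i^\perp$ is positive definite.
\end{itemize}
\end{ass}

The hypotheses of \cite{HRS} imply Assumption~\ref{ass} with $s=2p$. Theorems~\ref{thm:p} and~\ref{thm:1} need only $s=1$.

\begin{rem}
Let $V$ be a bounded neighbourhood of $R$. By (I) and (T) we have $\int_{V^c}(1+\|x\|^p)e^{-n\ell}\,\d\mu_0\le Ke^{-cn}$. By (S) we have $\ell\le K\dist(\cdot,R)^2$ near $R$, so $Z_n\ge cn^{-d/2}$. With \eqref{eq:tv} this gives
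\begin{equation}\label{eq:tail}
\mu_n(V^c)+W_p\big(\mu_n,\mu_n(\cdot\mid V)\big)\le Ke^{-cn}.
\end{equation}
Conditions (M) and (P) play no role here.
\end{rem}

Fix $\varepsilon>0$ so small that the tubes $N_i$ around the $M_i$ are disjoint, that (S) holds near their closures, and that $\ell\ge c\dist(\cdot,R)^2$ on $N:=\bigcup_iN_i$. Set
\[
k:=\max_ik_i,\qquad J:=\{i:k_i=k\},\qquad R':=\bigcup_{i\in J}M_i.
\]
With $q(u):=\pi_0(u)\det H(u)^{-1/2}$ define
\[
Q_i:=\int_{M_i}q\,\d\mathcal M_i,\qquad Q:=\sum_{i\in J}Q_i,\qquad\sigma_i:=\frac{q\,\mathcal M_i}{Q_i},\qquad w_i:=\frac{Q_i}{Q}\one_{\{i\in J\}}.
\]
Hwang's limit measure is $\mu:=\sum_iw_i\sigma_i$.

Two further objects enter our results. The first one describes the normal fluctuations. The Hessian $\nabla^2\ell(u)$ annihilates tangent vectors. Hence the continuous matrix field
\[
B(u):=(\nabla^2\ell(u)+P_u)^{-1/2}-P_u
\]
equals $H(u)^{-1/2}$ on the normal space and vanishes on the tangent space. For a standard Gaussian vector $\xi$ in $\R^d$ put
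\[
A_p:=\int\E\|B(u)\xi\|^p\,\mu(\d u)>0.
\]
For instance, $A_2=\int\operatorname{tr}(H^{-1})\,\d\mu$.

The second object measures the imbalance between the manifolds. The vector
\[
\Delta_n:=\big(\mu_n(N_i\mid N)-w_i\big)_{i=1}^m
\]
belongs to the closed cone $\mathcal C:=\{\Delta\in\R^m:\sum_i\Delta_i=0,\ \Delta_i\ge0\text{ for }i\notin J\}$. We call a finite measure $\eta$ on $R\times R'$, with marginals $\eta^1,\eta^2$, \emph{admissible} for $\Delta\in\mathcal C$ if
\[
\eta^1|_{M_i}=\Delta_i\sigma_i\quad(i\notin J),\qquad\eta^1(M_i)-\eta^2(M_i)=\Delta_i\quad(i\in J).
\]
The \emph{transfer cost} is
\[
\T_p(\Delta):=\inf\Big\{\int\|u-y\|^p\,\eta(\d u,\d y):\eta\text{ admissible for }\Delta\Big\}.
\]
If all dimensions agree, this is the minimum cost flow with supplies $\Delta_i$ on the complete graph with edge costs $\dist(M_i,M_j)^p$. If $J$ has one element, it equals $\sum_{i\notin J}\Delta_i\int\dist(u,R')^p\sigma_i(\d u)$. In general $\T_p(\Delta)\asymp\|\Delta\|_1$ by Lemma~\ref{lem:T} below.

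\begin{theorem}\label{thm:p}
Let Assumption~\ref{ass} hold with $p>1$. Then
\[
W_p(\mu_n,\mu)^p\sim A_p\,n^{-p/2}+\T_p(\Delta_n).
\]
\end{theorem}

Laplace's method (Lemma~\ref{lem:laplace}) yields an expansion
\begin{equation}\label{eq:expDelta}
\Delta_n=\sum_{j=1}^s\Delta^{(j)}n^{-j/2}+o(n^{-s/2}),\qquad\Delta^{(j)}\in\R^m,
\end{equation}
whose first coefficient is determined by
\begin{equation}\label{eq:nudot}
\dot\nu:=\sum_{i=1}^m\Delta^{(1)}_i\sigma_i=\sqrt{2\pi}\sum_{i:\,k_i=k-1}\frac{Q_i}{Q}\,(\sigma_i-\mu).
\end{equation}

\begin{theorem}\label{thm:1}
Let Assumption~\ref{ass} hold with $p=1$, and set $a(u):=\E\|B(u)\xi\|$. Then
\[
\lim_{n\to\infty}\sqrt n\,W_1(\mu_n,\mu)=L:=\sup_g\Big\{\dot\nu(g)+\int a\sqrt{1-\|\nabla_Mg\|^2}\,\d\mu\Big\},
\]
where $g$ ranges over the functions on $R$ that are $1$-Lipschitz for the Euclidean distance. In particular $A_1\le L<\infty$, and $L=A_1$ if no $M_i$ has dimension $k-1$.
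\end{theorem}

The gradient $\nabla_Mg$ exists $\mu$-almost everywhere by Rademacher's theorem, and it is zero if $k=0$. To read off the rates, let $\gamma:=\min\{j\le s:\Delta^{(j)}\ne0\}$, with $\min\emptyset=\infty$.

\begin{cor}\label{cor}
Under Assumption~\ref{ass} the following statements hold.
\begin{itemize}
\item[(a)] If $R$ is connected, then $W_p(\mu_n,\mu)\sim A_p^{1/p}n^{-1/2}$.
\item[(b)] $W_p(\mu_n,\mu)=O(n^{-1/2})$ if and only if $\|\Delta_n\|_1=O(n^{-p/2})$.
\item[(c)] If $s\ge p$ or $\gamma<\infty$, then $W_p(\mu_n,\mu)\sim c_p\,n^{-\min\{1/2,\,\gamma/(2p)\}}$ with $c_p>0$. Here $c_1=L$, and for $p>1$
\[
c_p^p=A_p\one_{\{p\le\gamma\}}+\T_p(\Delta^{(\gamma)})\one_{\{p\ge\gamma\}}.
\]
\item[(d)] If some $M_i$ has dimension $k-1$, then $W_p(\mu_n,\mu)\asymp n^{-1/(2p)}$. If none has and $s\ge2$, then $W_p(\mu_n,\mu)=O(n^{-\min\{1/2,1/p\}})$.
\end{itemize}
\end{cor}

\begin{rem}
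Part (b) replaces (CB) by a necessary and sufficient condition. Integrating (CB) over $M_i$ gives $\mu_n(N_i)\le w_i$ for all $i$. These deficits add up to $\mu_n(N^c)$, so (CB) forces $\Delta_n$ to be exponentially small.
\end{rem}

\subsection{Without the manifold and definiteness conditions}

Suppose now only that $R$ is nonempty and compact. Fix a closed ball $\B$ containing $R$ in its interior. Let $\Lip(\B)$ be the space of Lipschitz functions on $\B$, with $\|f\|_\Lip$ the sum of the supremum norm and the Lipschitz constant.

\begin{theorem}\label{thm:an}
Let $p\ge1$, let $R$ be nonempty and compact, and assume (I) and (T). Suppose that, near $R$, the function $\ell$ is real analytic and $\pi_0$ is positive and $C^1$. Then there is a probability measure $\mu$ on $R$ such that
\begin{equation}\label{eq:univ}
K^{-1}n^{-1/2}\le W_p(\mu_n,\mu)\le K(\log n)^{-1/p},\qquad n\ge2.
\end{equation}
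Moreover, exactly one of the following alternatives holds.
\begin{itemize}
\item[(i)] There is $\alpha>0$ with $W_p(\mu_n,\mu)\le Kn^{-\alpha/p}$ for all $n$.
\item[(ii)] There are $j\in\{1,\dots,d-1\}$ and $c>0$ with $W_1(\mu_n,\mu)\sim c(\log n)^{-j}$. The limit
\[
S(f):=\lim_{n\to\infty}(\log n)^j\big(\mu_n(f\mid\B)-\mu(f)\big)
\]
exists for all $f\in\Lip(\B)$, and
\begin{equation}\label{eq:dansk}
\lim_{n\to\infty}(\log n)^j\,W_p(\mu_n,\mu)^p=\max_{f\in\mathcal F_p}S(f)\in[0,\infty).
\end{equation}
Here $\mathcal F_p$ is the set of $f\in\Lip(\B)$ with $f(x)=\min_{y\in\supp\mu}(f(y)+\|x-y\|^p)$ on $\B$.
\end{itemize}
The alternative, as well as $\alpha$, $j$ and $S$, does not depend on $p$.
\end{theorem}

\begin{rem}\label{rem:open}
The lower bound in \eqref{eq:univ} is attained by Corollary~\ref{cor}(a), and the upper bound by Example~\ref{ex:cross}. The theorem does not identify the best exponent in (i). In (ii) it gives the exact order for $p=1$ and whenever the limit \eqref{eq:dansk} is positive. If that limit vanishes, it only places $W_p$ between $c(\log n)^{-j}$ and $o((\log n)^{-j/p})$. Example~\ref{ex:loglog} shows that iterated logarithms occur in this range.
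\end{rem}

\subsection{Illustrative scenarios}

Unless stated otherwise, $\pi_0\equiv1$.

\begin{example}\emph{(The two-peak example of \cite{HRS}.)}
Let $\ell(x)=x^2e^x$ on $[-1,1]$ and $\ell(x)=(x-2)^2$ elsewhere, so that $\mu=\frac12(\delta_0+\delta_2)$. Expanding at $0$ gives
\[
\int_{-\varepsilon}^{\varepsilon}e^{-nx^2e^x}\d x=\sqrt{\pi/n}\,\Big(1-\frac{3}{8n}+\frac{15}{16n}+o(n^{-1})\Big).
\]
The integral around $2$ is $\sqrt{\pi/n}$ up to an exponentially small error. Thus $\gamma=2$ and $\Delta^{(2)}=\frac9{64}(1,-1)$. For all $p\ge1$ we obtain
\[
W_p(\mu_n,\mu)^p\sim\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi}\,n^{-p/2}+\frac{9\cdot2^p}{64}\,n^{-1}.
\]
The rate that was estimated numerically in \cite{HRS} is therefore $\min\{1/2,1/p\}$.
\end{example}

\begin{example}\emph{(Every $\gamma$ occurs.)}
Let $d\ge2$ and $\ell(x)=\|x\|^2(\|x\|^2-1)^2$. Then $R$ consists of the unit sphere, where $H=8$, and the origin, where $H=2\,\mathrm{Id}$. The origin carries mass $\sim\pi^{-1/2}\Gamma(d/2)n^{-(d-1)/2}$. Hence $\gamma=d-1$, and for $p>1$
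\[
\sqrt\pi\,W_p(\mu_n,\mu)^p\sim2^{-p}\,\Gamma\big(\tfrac{p+1}2\big)n^{-p/2}+\Gamma\big(\tfrac d2\big)n^{-(d-1)/2}.
\]
For $d=2$ this shows that \eqref{eq:HRS} can be attained.
\end{example}

\begin{example}\emph{(The order $p=1$ is exceptional.)}
Let $d=2$ and $\ell(x)=\|x-x_0\|^2(\|x\|^2-1)^2$ with $0<\|x_0\|<1$. Then $\dot\nu=c(\delta_{x_0}-\mu)$ and $\T_1(\Delta^{(1)})=c(1-\|x_0\|)$ with the same $c>0$. The test function $g(x)=-(1-t)\|x\|-t\|x-x_0\|$, $t\in[0,1]$, gives
\[
L\ge A_1\sqrt{1-t^2}+\T_1(\Delta^{(1)})+tc\Big(\int\|y-x_0\|\,\mu(\d y)-(1-\|x_0\|)\Big).
\]
The last bracket is positive. Taking $t$ small, we get $L>A_1+\T_1(\Delta^{(1)})$, so \eqref{eq:intro} fails for $p=1$.
\end{example}

\begin{example}\emph{(Three derivatives are needed.)}
Let $\beta\in(0,1]$ and write $x=(1+t)(\cos\vartheta,\sin\vartheta)\in\R^2$. Put $\ell=t^2+|t|^{2+\beta}\cos\vartheta$ for $|t|<1/2$ and $\ell=1+\|x\|^2$ elsewhere. Near the unit circle $\ell$ is of class $C^{2,\beta}$, and $\mu$ is uniform on the circle.

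Let $X=(1+t)U$, with $\|U\|=1$, have the law $\mu_n$ conditioned on $|t|<1/2$. Expanding the exponential shows that the density of $U$ with respect to $\mu$ is $1-cn^{-\beta/2}\cos\vartheta+o(n^{-\beta/2})$ with $c>0$. Hence $\|\E U\|\asymp n^{-\beta/2}$. For every $Y$ with law $\mu$ we have $\E Y=0$ and
\[
\E\|X-Y\|^2=\E\big[t^2+(1+t)\|U-Y\|^2\big]\ge\E t^2+\tfrac12\|\E U\|^2.
\]
Therefore $W_2(\mu_n,\mu)^2\ge(1+o(1))(A_2n^{-1}+c'n^{-\beta})$ with $c'>0$. The rate in Corollary~\ref{cor}(a) fails for $\beta<1$, and the constant fails for $\beta=1$.
\end{example}

\begin{example}\label{ex:cross}\emph{(Intersecting manifolds.)}
In $\R^2$ let $\ell(x)=(\|x-e_1\|^2-2)^2(\|x+e_1\|^2-2)^2$. The set $R$ consists of two circles that cross transversally at $\pm e_2$. Near a crossing, $\ell=y_1^2y_2^2$ in suitable coordinates, which contributes order $n^{-1/2}\log n$ to $Z_n$. A small neighbourhood of any other point of $R$ contributes order $n^{-1/2}$. Hence $\mu=\frac12(\delta_{e_2}+\delta_{-e_2})$, and mass of order $1/\log n$ stays at a fixed distance from $\supp\mu$. Together with \eqref{eq:univ} this gives $W_p(\mu_n,\mu)\asymp(\log n)^{-1/p}$ for all $p\ge1$.
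\end{example}

\begin{example}\label{ex:loglog}\emph{(An iterated logarithm.)}
For $(x_1,x',y)\in\R\times\R^3\times\R^2$ let
\[
\ell=(x_1^2-x_1^4-\|x'\|^2)^2+e^{x_1}\ell_2(y),\qquad\ell_2(y)=y_1^2y_2^2+y_1^6+y_2^6,\qquad\pi_0=e^{x_1/2}\one_{\{|x_1|\le2\}}.
\]
Theorem~\ref{thm:an} applies. We show that
\begin{equation}\label{eq:loglog}
W_2(\mu_n,\mu)\asymp\frac{\sqrt{\log\log n}}{\log n}.
\end{equation}

By symmetry, $\int e^{-t\ell_2}\d y$ is comparable to the integral over $0\le y_2\le y_1$. There $\ell_2-y_1^2y_2^2$ lies between $y_1^6$ and $2y_1^6$, and
\[
\int_0^\infty e^{-cty_1^6}\min\{y_1,\,t^{-1/2}/y_1\}\,\d y_1\asymp t^{-1/2}\log t.
\]
Lemma~\ref{lem:res} below, in dimension two, therefore gives $\int e^{-t\ell_2}\d y=t^{-1/2}(c_1\log t+c_2+O(t^{-\alpha}))$ with $c_1>0$. We use this with $t=ne^{x_1}$. Put $F(x_1):=x_1^2-x_1^4$, $z:=F(x_1)-\|x'\|^2$ and $\omega:=x'/\|x'\|\in\mathbb S^2$. In the coordinates $(x_1,z,\omega)$, the $x$-marginal of $\mu_n$ is proportional to
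\[
\big(1+\epsilon_nx_1+O(n^{-\alpha})\big)\,e^{-nz^2}\,(F(x_1)-z)_+^{1/2}\,\one_{\{|x_1|\le2\}}\,\d x_1\,\d z\,\d\omega,\qquad\epsilon_n:=\frac1{\log n+c_2/c_1}.
\]
Outside a set of superpolynomially small mass we have $\ell\le n^{-1/2}$, so $z$ and $y$ are polynomially small. The square root is H\"older continuous. Thus replacing $y$ by $0$, and $(F-z)_+^{1/2}$ by $F_+^{1/2}$ both in the density and in $x'$, changes the integral of any $f\in\Lip(\B)$ by at most $Kn^{-\alpha'}\|f\|_\Lip$ for some $\alpha'>0$. By \eqref{eq:tail} and the inequality $W_2^2\le KW_1$ on $\B$, the distance $W_2(\mu_n,(1+\epsilon_nx_1)\mu)$ is polynomially small. Here $\mu$ is the law of
\[
(\sin\vartheta,\ |\sin\vartheta|\cos\vartheta\;\omega,\ 0),
\]
where $\omega$ is uniform and $\vartheta\in[-\frac\pi2,\frac\pi2]$ is independent of it with density $\frac32|\sin\vartheta|\cos^2\vartheta$.

This parametrization is Lipschitz in $\vartheta$, and $\vartheta$ is a Lipschitz function on $R$. So $W_2((1+\epsilon x_1)\mu,\mu)$ is comparable to the distance between the two laws of $\vartheta$. Let $D$ be the distribution function of $\vartheta$ under $\mu$. Under $(1+\epsilon x_1)\mu$ it is $D+\epsilon\Psi(D)$, where $\Psi(r):=\int_0^r\sin D^{-1}(r')\,\d r'$. The function $\Psi$ is negative on $(0,1)$ and satisfies $|\Psi(r)|\le\min\{r,1-r\}$. The monotone coupling is optimal on the line, so
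\[
W_2((1+\epsilon x_1)\mu,\mu)^2\asymp\int_0^1\big|D^{-1}(r+\epsilon\Psi(r))-D^{-1}(r)\big|^2\d r\qquad(\epsilon\downarrow0).
\]
We have $(D^{-1})'(r)\asymp|r-\frac12|^{-1/2}\min\{r,1-r\}^{-2/3}$. Hence the integrand is comparable to $\epsilon^2/(|r-\frac12|+\epsilon)$ on $[\frac14,\frac34]$ and is $O(\epsilon^2)$ elsewhere. The integral is thus of order $\epsilon^2\log(1/\epsilon)$, which proves \eqref{eq:loglog}.
\end{example}

\subsection{Comments on related results}

The closest work is \cite{HRS}. From it we take the setting, the projection along normal slices, and the use of an intermediate measure on $R$. The exponent in \eqref{eq:HRS} comes from comparing that measure with $\mu$ in total variation.

For $p=1$, upper bounds of order $n^{-1/2}$ were proved by De Bortoli and Desolneux \cite{DD} for $\ell=\|F\|^2$ with a non-degenerate Jacobian of $F$. They also treat other powers of $\|F\|$. Masiha, Shen, Kiyavash and He \cite{Masiha} prove such a bound for a connected manifold of minimal points. For $p=2$, Banerjee and Bhattacharyya \cite{BB} obtain the order $n^{-1/2}$ when $\ell$ is a truncated squared distance to a connected manifold, and they compute the constant for a circle. They combine the vanishing of odd terms in the normal integral with a Poincar\'e inequality on the manifold. Both devices also appear in Lemmas~\ref{lem:conn} and~\ref{lem:laplace}. Laplace-type proxies for multimodal targets are studied in \cite{Egea}.

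The transfer cost and formula \eqref{eq:dansk} are directional derivatives of the optimal transport cost at a pair of equal measures. Such derivatives are familiar from limit laws for empirical Wasserstein distances \cite{SM,HKMS}, and our proof of \eqref{eq:dansk} follows the usual duality argument.

Expansions of Laplace integrals with analytic phase by resolution of singularities are classical \cite{Atiyah,AGV,Watanabe}, and we do not claim the existence of $\mu$ in Theorem~\ref{thm:an} as new. We need the expansion uniformly over Lipschitz test functions and therefore include a proof. Langevin dynamics for analytic potentials is the subject of \cite{Larsson,WZ}, and scaling limits at a single degenerate minimum are derived in \cite{Bras}. We are not aware of earlier Wasserstein rates for general analytic $\ell$, or of earlier versions of Theorems~\ref{thm:p} and~\ref{thm:1}.

\subsection{Proof of Theorem~\ref{thm:p}}

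Throughout, $\tau:=n^{-1/2}$. We first state three auxiliary results. For $u\in M_i$ let $\zeta_n(u)$ be the total mass of the measure
\[
e^{-n\ell(u+t)}\pi_0(u+t)h_i(u,t)\,\d t\quad\text{on }\{t\in T_uM_i^\perp:\|t\|<\varepsilon\}.
\]
Let $\kappa_{n,u}$ be the law of $t/\tau$ under the normalization of this measure.

\begin{lemma}\label{lem:laplace}
Under Assumption~\ref{ass} there are bounded measurable functions $q_j$ such that, uniformly in $u\in M_i$,
\[
\Big(\frac n{2\pi}\Big)^{(d-k_i)/2}\zeta_n(u)=q(u)+\sum_{1\le j\le s/2}q_j(u)n^{-j}+o(n^{-s/2}),
\]
and $W_p(\kappa_{n,u},\operatorname{Law}(B(u)\xi))\to0$.
\end{lemma}

The proof is in Appendix~\ref{app:laplace}. By \eqref{eq:tube}, we have $\mu_n(N_i\mid N)=\int\zeta_n\,\d\mathcal M_i/\sum_j\int\zeta_n\,\d\mathcal M_j$. Inserting the expansion and cancelling $(2\pi/n)^{(d-k)/2}$ proves \eqref{eq:expDelta} and \eqref{eq:nudot}.

Let $\rho>0$ be the smallest distance between two different $M_i$, with $\rho:=1$ if $m=1$. The next lemma is proved in Appendix~\ref{app:T}.

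\begin{lemma}\label{lem:T}
The function $\T_p$ is positively homogeneous and Lipschitz continuous on $\mathcal C$, and
\[
\tfrac12\rho^p\|\Delta\|_1\le\T_p(\Delta)\le\tfrac12(\diam R)^p\|\Delta\|_1.
\]
\end{lemma}

Define
\[
\nu_n:=\sum_{i=1}^m\mu_n(N_i\mid N)\,\sigma_i=\mu+\sum_{i=1}^m\Delta_{n,i}\sigma_i.
\]
Let $\widehat\mu_n$ be the law of $U+\tau B(U)\xi$, where $U$ has law $\nu_n$ and is independent of $\xi$.

\begin{lemma}\label{lem:proxy}
Under Assumption~\ref{ass} we have $W_p(\mu_n,\widehat\mu_n)=o(n^{-1/2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail} and convexity it suffices to compare, for each $i$, the measure $\mu_n(\cdot\mid N_i)$ with the law of $U+\tau B(U)\xi$, where now $U$ has law $\sigma_i$. By \eqref{eq:tube}, the former is the law of $U'+\tau Z$, where the law of $U'$ is proportional to $\zeta_n\mathcal M_i$ and $Z$ has conditional law $\kappa_{n,U'}$. By Lemma~\ref{lem:laplace} and convexity, replacing $Z$ by $B(U')\xi$, with $\xi$ independent of $U'$, costs $o(\tau)$ in $W_p$.

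The same lemma shows that the density of $U'$ with respect to $\sigma_i$ is $1+o(\tau)$, uniformly. By Lemma~\ref{lem:conn} we can couple $U'$ and $U$, independently of $\xi$, so that $\|U-U'\|_{L^p}=o(\tau)$. Since $B$ is bounded and uniformly continuous, also $\tau\|(B(U)-B(U'))\xi\|_{L^p}=o(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Put $\delta_n:=\|\Delta_n\|_1$ and $D_n:=(A_p\tau^p+\T_p(\Delta_n))^{1/p}$. Then $D_n\to0$, $\tau\le KD_n$ and $\delta_n\le KD_n^p$. By Lemma~\ref{lem:proxy} it is enough to show $W_p(\widehat\mu_n,\mu)\sim D_n$.

We write $G:=B(U)\xi$ and $X:=U+\tau G$, where $U$ has law $\nu_n$. Since $\nu_n\to\mu$ in total variation, $\E\|G\|^p\to A_p$. Given a random variable $Y$ with law $\mu$, let $E$ be the event that $U$ and $Y$ lie on different manifolds.

\emph{1. Lower bound.} Let $Y$ be optimally coupled with $X$, on an extension of the probability space of $(U,\xi)$. The measure $\Prob(\{(U,Y)\in\cdot\}\cap E)$ is admissible for $\Delta_n$. Indeed, for $i\notin J$ the event $\{U\in M_i\}$ is contained in $E$ up to a null set. For $i\in J$ we have
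\[
\Prob(\{U\in M_i\}\cap E)-\Prob(\{Y\in M_i\}\cap E)=\nu_n(M_i)-\mu(M_i).
\]
The event $F:=\{\|G\|\le\tau^{-1/2}\}$ satisfies $\Prob(F^c)\le Ke^{-c/\tau}$. For large $n$, on $F$ we have $\|X-Y\|\ge\dist(X,R)=\tau\|G\|$. On $F\cap E$ we have $\|U-Y\|\ge\rho$ and $\|X-U\|\le\tau^{1/2}$. Therefore, on $F$,
\[
\|X-Y\|^p\ge\tau^p\|G\|^p+\big((1-\tau^{1/2}/\rho)^p-\tau^{p/2}\rho^{-p}\big)\|U-Y\|^p\one_E.
\]
Taking expectations gives
\[
W_p(\widehat\mu_n,\mu)^p\ge(A_p-o(1))\tau^p+(1-o(1))\T_p(\Delta_n)-K\Prob(F^c)=(1-o(1))D_n^p.
\]

\emph{2. The jumps.} Fix $r\in(0,1)$. Constants that depend on $r$ are denoted by $K_r$. Choose $\eta$ admissible for $\Delta_n$ with cost at most $\T_p(\Delta_n)+r\delta_n$, taking $\eta=0$ if $\delta_n=0$. Deleting its restriction to $\bigcup_iM_i\times M_i$ preserves admissibility. After this deletion its total mass is at most $K\delta_n$, by Lemma~\ref{lem:T}.

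Partition each $M_i$, $i\in J$, into finitely many Borel cells of diameter at most $r$ and of positive $\mu$-measure. The Voronoi cells of a maximal $r/2$-separated set will do. Replace each endpoint in $R'$ of a pair $(u,y)$ by a sample from $\mu$ conditioned on the cell of that endpoint. The resulting measure, again called $\eta$, is admissible, has the same total mass and does not charge $\bigcup_iM_i\times M_i$. It satisfies
\[
\int\|u-y\|^p\,\d\eta\le\T_p(\Delta_n)+Kr\delta_n,\qquad\eta^1|_{R'}\le K_r\delta_n\mu,\qquad\eta^2\le K_r\delta_n\mu.
\]

\emph{3. Rearrangement inside the manifolds.} By admissibility, $\nu_n-\eta^1$ and $\mu-\eta^2$ are carried by $R'$ and give the same mass to each $M_i$. Their densities with respect to $\mu$ differ from $1$ by at most $K_r\delta_n$. In particular they are nonnegative for large $n$. Normalize both measures on $M_i$ and compare each with $\sigma_i$ by Lemma~\ref{lem:conn}. This yields a measure $\eta'$ on $\bigcup_{i\in J}M_i\times M_i$ with marginals $\nu_n-\eta^1$ and $\mu-\eta^2$ and with
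\[
\int\|u-y\|^p\,\d\eta'\le K_r\delta_n^p.
\]

\emph{4. Final coupling.} Let $(U,Y)$ have law $\eta+\eta'$ and be independent of $\xi$. Then $(X,Y)$ couples $\widehat\mu_n$ and $\mu$, the event $E$ corresponds to the part $\eta$, and
\[
X-Y=\big(\tau G\one_{E^c}+(U-Y)\one_E\big)+\tau G\one_E+(U-Y)\one_{E^c}.
\]
The two terms in the first bracket have disjoint supports. Hence
\[
\|X-Y\|_{L^p}\le\big(\tau^p\E\|G\|^p+\T_p(\Delta_n)+Kr\delta_n\big)^{1/p}+K\tau\delta_n^{1/p}+K_r\delta_n.
\]
The second summand is $o(D_n)$. The third is $O(D_n^p)$, which is $o(D_n)$ because $p>1$. Thus $\limsup_nW_p(\widehat\mu_n,\mu)/D_n\le(1+Kr)^{1/p}$ with $K$ independent of $r$. Now let $r\downarrow0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:1} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:proxy} we may replace $\mu_n$ by $\widehat\mu_n$. Denote the expression inside the supremum by $\mathcal L(g)$. For a $1$-Lipschitz function $f$ on $\R^d$ and a continuous normal field $b$ on $R'$ set
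\[
I_\tau(f,b):=\int\frac{f(u+\tau b(u))-f(u)}\tau\,\mu(\d u).
\]
The integrand is bounded in modulus by $\|b(u)\|$. By \eqref{eq:expDelta}, $(\nu_n-\mu)/\tau\to\dot\nu$ in total variation, and these measures have total mass zero. Hence, uniformly over $1$-Lipschitz $f$,
\begin{equation}\label{eq:split}
\tau^{-1}\big(\widehat\mu_n(f)-\mu(f)\big)=\dot\nu(f)+\E\,I_\tau(f,B(\cdot)\xi)+o(1).
\end{equation}

\emph{1. Lower bound.} Let $g$ be $\beta$-Lipschitz on $R$ with $\beta<1$, and let $f(x):=\min_{y\in R}(g(y)+\|x-y\|)$. This is a $1$-Lipschitz extension of $g$. Fix $u\in R'$ at which $g$ is differentiable along the manifold, and a normal vector $b$ at $u$.

Let $y_\tau$ attain the minimum for $x=u+\tau b$. Comparison with $y=u$ gives $(1-\beta)\|y_\tau-u\|\le2\tau\|b\|$. So $y_\tau=u+\tau z_\tau+o(\tau)$ with bounded tangent vectors $z_\tau$, and
\begin{align*}
\frac{f(u+\tau b)-f(u)}\tau&=\nabla_Mg(u)\cdot z_\tau+\sqrt{\|b\|^2+\|z_\tau\|^2}+o(1)\\
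&\ge\|b\|\sqrt{1-\|\nabla_Mg(u)\|^2}+o(1).
\end{align*}
The last step is the Cauchy--Schwarz inequality for the vector $(\|b\|,z_\tau)$ and the unit vector $(\sqrt{1-\|\nabla_Mg\|^2},-\nabla_Mg)$. Fatou's lemma and \eqref{eq:split} give $\liminf_nW_1(\widehat\mu_n,\mu)/\tau\ge\mathcal L(g)$. For every $1$-Lipschitz $g$ we have $\mathcal L(\beta g)\to\mathcal L(g)$ as $\beta\uparrow1$. Hence the limit inferior is at least $L$.

\emph{2. Upper bound.} Let $f_n$ be $1$-Lipschitz with $W_1(\widehat\mu_n,\mu)=\widehat\mu_n(f_n)-\mu(f_n)$, vanishing at a fixed point of $R$. Pass to a subsequence that realizes the limit superior of $W_1(\widehat\mu_n,\mu)/\tau$ and along which $f_n\to g$ uniformly on $R$. We claim that for every continuous normal field $b$,
\begin{equation}\label{eq:claim}
\limsup_nI_\tau(f_n,b)\le\int\|b\|\sqrt{1-\|\nabla_Mg\|^2}\,\d\mu.
\end{equation}
Given this, the reverse Fatou lemma in $\xi$ and \eqref{eq:split} bound the limit superior by $\mathcal L(g)\le L$.

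To prove \eqref{eq:claim}, let $v$ be a $C^1$ tangent field on $R'$ with flow $\Phi_t$. Since $v\perp b$, we have uniformly in $u$
\begin{align*}
f_n(u+\tau b)-f_n(u)&\le\|u+\tau b-\Phi_\tau(u)\|+f_n(\Phi_\tau(u))-f_n(u)\\
&=\tau\sqrt{\|b\|^2+\|v\|^2}+o(\tau)+f_n(\Phi_\tau(u))-f_n(u).
\end{align*}
The density of $\mu$ is $C^1$ by (S), and $\Phi_\tau$ has Jacobian $1+O(\tau)$. So the image of $\mu$ under $\Phi_\tau$ differs from $\mu$ by $O(\tau)$ in total variation. Applying this to $f_n-g$, and then using dominated convergence, we get
\[
\frac1\tau\int(f_n\circ\Phi_\tau-f_n)\,\d\mu=\frac1\tau\int(g\circ\Phi_\tau-g)\,\d\mu+o(1)\longrightarrow\int\nabla_Mg\cdot v\,\d\mu.
\]
Thus the left side of \eqref{eq:claim} is at most $\int(\sqrt{\|b\|^2+\|v\|^2}+\nabla_Mg\cdot v)\,\d\mu$. This expression is continuous in $v\in L^1(\mu)$, and $C^1$ tangent fields are dense among the integrable ones. For $\beta<1$ we may therefore insert
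\[
v=-\beta\|b\|\,(1-\beta^2\|\nabla_Mg\|^2)^{-1/2}\,\nabla_Mg.
\]
The integrand is then at most $\|b\|(1-\beta^2\|\nabla_Mg\|^2)^{1/2}$. Letting $\beta\uparrow1$ proves \eqref{eq:claim}.

Finally, $\mathcal L(0)=A_1$ and $\mathcal L(g)\le\dot\nu(g)+A_1$. Together with \eqref{eq:nudot}, this gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $p=1$ all statements follow from Theorem~\ref{thm:1} and \eqref{eq:expDelta}. Let $p>1$. If $m=1$, then $\Delta_n=0$, so Theorem~\ref{thm:p} gives (a). Together with Lemma~\ref{lem:T} it gives (b).

If $\gamma<\infty$, then $n^{\gamma/2}\Delta_n\to\Delta^{(\gamma)}\in\mathcal C\setminus\{0\}$. Hence $\T_p(\Delta_n)\sim\T_p(\Delta^{(\gamma)})n^{-\gamma/2}$ by Lemma~\ref{lem:T}. If $\gamma=\infty$ and $s\ge p$, then $\T_p(\Delta_n)=o(n^{-p/2})$. This proves (c).

By \eqref{eq:nudot}, $\gamma=1$ if and only if some $k_i$ equals $k-1$. Otherwise $\Delta_n=O(1/n)$ for $s\ge2$. This proves (d).
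\end{proof}

\subsection{Proof of Theorem~\ref{thm:an}}

The following expansion is proved in Appendix~\ref{app:res}.

\begin{lemma}\label{lem:res}
Under the assumptions of Theorem~\ref{thm:an} there are $\lambda,\alpha>0$, an integer $\theta\in\{1,\dots,d\}$ and bounded linear functionals $\Lambda_0,\dots,\Lambda_{\theta-1}$ on $\Lip(\B)$ such that, for all real $n\ge1$ and all $f\in\Lip(\B)$,
\[
\Big|n^\lambda\int_\B fe^{-n\ell}\,\d\mu_0-\sum_{r=0}^{\theta-1}\Lambda_r(f)(\log n)^r\Big|\le Kn^{-\alpha}\|f\|_\Lip.
\]
The functional $\Lambda_{\theta-1}$ is a nonzero finite positive measure on $R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
By \eqref{eq:tail} we may replace $\mu_n$ by $\bar\mu_n:=\mu_n(\cdot\mid\B)$ in all asymptotic statements. Set $\mu:=\Lambda_{\theta-1}/\Lambda_{\theta-1}(1)$ and $S_r:=\Lambda_r-\Lambda_r(1)\mu$, so that $S_{\theta-1}=0$. Lemma~\ref{lem:res} gives
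\[
\bar\mu_n(f)-\mu(f)=\frac{\sum_{r\le\theta-2}S_r(f)(\log n)^r+O(n^{-\alpha}\|f\|_\Lip)}{(1+o(1))\,\Lambda_{\theta-1}(1)(\log n)^{\theta-1}},
\]
where the denominator does not depend on $f$.

\emph{1. The dichotomy.} We use that $W_p^p\le(\diam\B)^{p-1}W_1$ for measures on $\B$. If all $S_r$ vanish, then $W_1(\bar\mu_n,\mu)\le Kn^{-\alpha}$, and (i) follows. Otherwise let $r$ be the largest index with $S_r\ne0$, and put $j:=\theta-1-r$ and $S:=S_r/\Lambda_{\theta-1}(1)$. Then
\begin{equation}\label{eq:norm}
(\log n)^j(\bar\mu_n-\mu)\to S\quad\text{in the dual norm of }\Lip(\B).
\end{equation}
As $S\ne0$ and $S(1)=0$, the sequence $(\log n)^jW_1(\bar\mu_n,\mu)$ converges to the positive supremum of $S$ over $1$-Lipschitz functions. This excludes (i). In both cases the upper bound in \eqref{eq:univ} follows.

\emph{2. Proof of \eqref{eq:dansk}.} Let $\Sigma:=\supp\mu$. Each $f\in\mathcal F_p$ satisfies $f(x)-f(y)\le\|x-y\|^p$ on $\B\times\Sigma$. Hence $W_p(\bar\mu_n,\mu)^p\ge\bar\mu_n(f)-\mu(f)$, and the limit inferior in \eqref{eq:dansk} is at least $\sup_{\mathcal F_p}S$.

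Conversely, let $(f_n,g_n)$ be an optimal pair \eqref{eq:dual} for $(\bar\mu_n,\mu)$, normalized so that $f_n$ vanishes at a fixed point. These functions are uniformly bounded and uniformly Lipschitz, and $f_n\le g_n$ on $\Sigma$. Moreover,
\begin{equation}\label{eq:gap}
0\le W_p(\bar\mu_n,\mu)^p=(\bar\mu_n-\mu)(f_n)-\mu(g_n-f_n)\le(\bar\mu_n-\mu)(f_n).
\end{equation}
Pass to a subsequence that realizes the limit superior in \eqref{eq:dansk} and along which $(f_n,g_n)\to(f,g)$ uniformly. The right side of \eqref{eq:gap} tends to zero, so $\mu(g-f)=0$. By continuity $f=g$ on $\Sigma$, and thus $f\in\mathcal F_p$.

By \eqref{eq:norm}, $S$ is a uniform limit of finite signed measures on bounded subsets of $\Lip(\B)$. Therefore $S(f_n)\to S(f)$. Now \eqref{eq:norm} and \eqref{eq:gap} bound the limit superior by $S(f)$.

\emph{3. The lower bound in \eqref{eq:univ}.} Let $0\le\chi\le1$ be smooth, equal to $1$ near $R$, and compactly supported in the region where $\ell$ is analytic. As $\ell$ is nonnegative and $C^2$, Taylor's formula gives $\|\nabla\ell\|^2\le K\ell$ on $\supp\chi$. So the Lipschitz constant of $f_n:=n^{-1/2}\chi e^{-n\ell}$ is bounded in $n$. We have
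\[
\mu(f_n)-\mu_n(f_n)\ge n^{-1/2}(1-Z_{2n}/Z_n),
\]
and $Z_{2n}/Z_n\to2^{-\lambda}<1$ by Lemma~\ref{lem:res}. Hence $W_p\ge W_1\ge cn^{-1/2}$ for large $n$. The remaining $n$ are covered by adjusting the constant, because $R$ is a Lebesgue null set and so $\mu_n\ne\mu$.
\end{proof}

\appendix
\section{Auxiliary estimates}

\subsection{Transport on a connected manifold: Proof of Lemma~\ref{lem:conn}}\label{app:conn}

If $M$ is a point there is nothing to prove. Since $W_1\le W_2$, we may assume $p>1$. Cover $M$ by finitely many coordinate balls and apply the Euclidean $L^1$ Poincar\'e inequality in each. By connectedness, the local means can be compared along chains of overlapping balls. This gives
\[
\int|\varphi-\sigma(\varphi)|\,\d\sigma\le K\int\|\nabla_M\varphi\|\,\d\sigma,\qquad\varphi\in C_c^\infty(\R^d).
\]
Consequently $\nabla_M\varphi\mapsto\sigma(\varphi f)$ is a well-defined linear functional of norm at most $K\|f\|_\infty$ on a subspace of the $\sigma$-integrable tangent fields. By the Hahn--Banach theorem there is a measurable tangent field $v$ with $\|v\|_\infty\le K\|f\|_\infty$ and $\sigma(\varphi f)=\int\nabla\varphi\cdot v\,\d\sigma$ for all $\varphi$.

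This says that $t\mapsto(1+tf)\sigma$, $t\in[0,1]$, solves the continuity equation in $\R^d$ with velocity $v/(1+tf)$, which is bounded by $2K\|f\|_\infty$. By \cite[Theorem 8.3.1]{AGS}, the $W_p$-length of such a curve is at most the time integral of the $L^p$ norm of its velocity. \qed

\subsection{Laplace's method on the slices: Proof of Lemma~\ref{lem:laplace}}\label{app:laplace}

For $z\in T_uM_i^\perp$ and real $\tau$ with $|\tau|\|z\|<\varepsilon$ put
\[
F(\tau,u,z):=\exp\Big(-\int_0^1(1-r)\,z^\top\nabla^2\ell(u+r\tau z)z\,\d r\Big)\,\pi_0(u+\tau z)\,h_i(u,\tau z).
\]
For $\tau\ne0$ the integral equals $\tau^{-2}\ell(u+\tau z)$, so it is at least $c\|z\|^2$. For $\tau=n^{-1/2}$ we have
\[
\zeta_n(u)=\tau^{d-k_i}\int_{\|z\|<\varepsilon/\tau}F(\tau,u,z)\,\d z,
\]
and the density of $\kappa_{n,u}$ is proportional to this integrand.

By (S), the derivatives $\partial_\tau^jF$, $0\le j\le s$, are jointly continuous and bounded by $K(1+\|z\|)^{3s}e^{-c\|z\|^2}$. Let $F_j(u,z):=\partial_\tau^jF(0,u,z)/j!$. Taylor's theorem gives
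\[
\Big|F(\tau,u,z)-\sum_{j=0}^sF_j(u,z)\tau^j\Big|\le\tau^s\sup_{0\le\tau'\le\tau}\big|\partial_\tau^sF(\tau',u,z)-\partial_\tau^sF(0,u,z)\big|.
\]
As $\tau\to0$, the supremum tends to zero uniformly in $u$ and in bounded $z$, and it obeys the Gaussian bound above. So the integral of the left side against $(1+\|z\|^p)\,\d z$ over $\|z\|<\varepsilon/\tau$ is $o(\tau^s)$, uniformly in $u$. The corresponding integrals of $|F_j|$ over $\|z\|\ge\varepsilon/\tau$ are exponentially small.

The identity $F(-\tau,u,-z)=F(\tau,u,z)$ shows that $F_j$ is odd in $z$ for odd $j$. These terms therefore integrate to zero. Finally, $F_0(u,z)=\pi_0(u)\exp(-z^\top H(u)z/2)$ has integral $(2\pi)^{(d-k_i)/2}q(u)$, and its normalization is the density of $B(u)\xi$. This proves the expansion. With \eqref{eq:tv} it also proves the second assertion. \qed

\subsection{The transfer cost: Proof of Lemma~\ref{lem:T}}\label{app:T}

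Multiples and sums of admissible measures are admissible for the corresponding multiples and sums of vectors. So $\T_p$ is homogeneous and subadditive. An admissible measure sends mass at least $\Delta_i^+$ from $M_i$ to other manifolds, and $\sum_i\Delta_i^+=\frac12\|\Delta\|_1$. This gives the lower bound. For $\Delta\ne0$, the admissible measure
\[
\frac{2}{\|\Delta\|_1}\Big(\sum_i\Delta_i^+\sigma_i\Big)\otimes\Big(\sum_i\Delta_i^-\sigma_i\Big)
\]
gives the upper bound.

Let $\Delta,\Delta'\in\mathcal C$ and let $\eta$ be admissible for $\Delta$. For each $i\notin J$ with $\Delta_i'<\Delta_i$, multiply the restriction of $\eta$ to $M_i\times R'$ by $\Delta_i'/\Delta_i$. This removes mass at most $\|\Delta-\Delta'\|_1$ and does not increase the cost. The result is admissible for some $\Delta''$ with $\|\Delta''-\Delta\|_1\le2\|\Delta-\Delta'\|_1$ and $\Delta'-\Delta''\in\mathcal C$. By subadditivity and the upper bound,
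\[
\T_p(\Delta')\le\int\|u-y\|^p\,\d\eta+\tfrac32(\diam R)^p\|\Delta-\Delta'\|_1.
\]
Taking the infimum over $\eta$ and exchanging $\Delta$ and $\Delta'$ completes the proof. \qed

\subsection{Analytic phases: Proof of Lemma~\ref{lem:res}}\label{app:res}

We use Hironaka's resolution of singularities \cite{Hironaka} in the following form; see \cite{Atiyah} and \cite[Theorem 1.10]{BM}. It applies because $R$ is compact, so that $\ell$ does not vanish identically on any component of its domain of analyticity.

There are an open set $V$ with $R\subset V\subset\B$, an analytic manifold $\widetilde V$, and a proper analytic map $\varpi\colon\widetilde V\to V$ that is a diffeomorphism over $V\setminus R$. Each point of $\varpi^{-1}(R)$ is the origin of coordinates $y$ in which $\ell\circ\varpi$ and $\det\mathrm D\varpi$ are monomials times nonvanishing analytic functions. After absorbing a factor into one coordinate, we have $\ell\circ\varpi=|y^a|$, and $|\det\mathrm D\varpi|$ is a positive analytic multiple of $|y^{b-1}|$. Here $y^a=\prod_jy_j^{a_j}$ and $y^{b-1}=\prod_jy_j^{b_j-1}$, with integers $a_j\ge0$, $b_j\ge1$ and $a\ne0$.

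\emph{1. Reduction to monomial integrals.} Cover the compact set $\varpi^{-1}(R)$ by finitely many such coordinate cubes. Take a subordinate smooth partition of unity on a neighbourhood of $\varpi^{-1}(R)$, with each member positive at the origin of its cube, and split the cubes into orthants. By (I), (T) and properness, $\int_\B fe^{-n\ell}\d\mu_0$ is, up to $O(e^{-cn}\|f\|_\infty)$, a finite sum of integrals
\[
\int_{[0,1]^d}\psi(y)\,e^{-ny^a}y^{b-1}\,\d y,\qquad\psi=(f\circ\varpi)\,\omega.
\]
The weights $\omega\ge0$ are Lipschitz, do not depend on $f$, and satisfy $\omega(0)>0$. The functions $\psi$ are extended by zero, and $\|\psi\|_\Lip\le K\|f\|_\Lip$.

Let $\lambda$ be the minimum of $b_j/a_j$ over all these integrals and all $j$ with $a_j>0$. For each integral let $D:=\{j:b_j=\lambda a_j\}$, and let $\theta$ be the largest cardinality of such a set $D$.

\emph{2. Decomposition of the amplitude.} Let $\Pi_j$ be the operator that sets $y_j=0$. Then $\psi=\sum_{E\subseteq D}\psi_E$, where
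\[
\psi_E:=\prod_{j\in E}\Pi_j\prod_{j\in D\setminus E}(1-\Pi_j)\,\psi.
\]
The function $\psi_E$ depends only on $y':=(y_j)_{j\notin E}$. It is bounded by $2^d\|\psi\|_\Lip$, and by $2^d\|\psi\|_\Lip\,y_j$ for each $j\in D\setminus E$. Hence
\begin{equation}\label{eq:psiE}
|\psi_E(y')|\le2^d\|\psi\|_\Lip\prod_{j\in D\setminus E}y_j^{1/d}.
\end{equation}

\emph{3. Integration over the variables in $E$.} Let $E\ne\emptyset$ and $c_E:=((|E|-1)!\prod_{j\in E}a_j)^{-1}$. Substitute $x_j=y_j^{a_j}$. A product of $|E|$ independent uniform variables has density $(-\log z)^{|E|-1}/(|E|-1)!$. Therefore, for $t>0$,
\begin{align*}
t^\lambda\int_{[0,1]^E}\exp\Big(-t\prod_{j\in E}y_j^{a_j}\Big)\prod_{j\in E}y_j^{\lambda a_j-1}\,\d y_j
&=c_E\int_0^te^{-z}z^{\lambda-1}(\log t-\log z)^{|E|-1}\,\d z\\
&=P_E(\log t)+\varrho_E(t).
\end{align*}
Here $P_E(\log t)$ is the same integral taken over $(0,\infty)$. Thus $P_E$ is a polynomial of degree $|E|-1$ with leading coefficient $c_E\Gamma(\lambda)$. The remainder decays exponentially as $t\to\infty$ and grows at most like a power of $|\log t|$ as $t\to0$. So for each $\alpha>0$ we have $|\varrho_E(t)|\le K_\alpha t^{-\alpha}$ for all $t>0$. The same holds for $E=\emptyset$, with $P_\emptyset=0$ and $\varrho_\emptyset(t)=t^\lambda e^{-t}$.

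Let $a',b'$ be the parts of $a,b$ outside $E$, and take $t=n(y')^{a'}$. We obtain
\[
n^\lambda\int\psi_E\,e^{-ny^a}y^{b-1}\,\d y=\int\psi_E(y')\,(y')^{b'-\lambda a'-1}\Big(P_E\big(\log n+\log(y')^{a'}\big)+\varrho_E\big(n(y')^{a'}\big)\Big)\,\d y'.
\]
We have $b_j>\lambda a_j$ for $j\notin D$. By \eqref{eq:psiE}, the function $|\psi_E|(y')^{b'-\lambda a'-1}$ is thus bounded by $K\|f\|_\Lip$ times a monomial all of whose exponents exceed $-1$. Hence the $P_E$ term is a polynomial in $\log n$ of degree less than $\theta$, whose coefficients are bounded linear functionals of $f$. For sufficiently small $\alpha>0$, the $\varrho_E$ term is $O(n^{-\alpha}\|f\|_\Lip)$.

The power $(\log n)^{\theta-1}$ occurs only for $E=D$ with $|D|=\theta$. Its coefficient is then
\[
c_D\,\Gamma(\lambda)\int f(\varpi(0,y'))\,\omega(0,y')\,(y')^{b'-\lambda a'-1}\,\d y'.
\]
Since $\omega(0)>0$ and $\varpi(0,y')\in R$, this is the integral of $f$ against a nonzero finite positive measure on $R$. Summing over $E$ and over all integrals finishes the proof. \qed

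\end{document}
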